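\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dotle}{\mathrel{\dot{\le}}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

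\begin{document}

\title{Explicit Full-Rate Space-Time Codes with Optimal\\ Diversity-Multiplexing Tradeoff for All Asymmetric Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every Rayleigh channel with $n$ transmit and $m<n$ receive antennas, we construct from a cyclic division algebra a lattice code that carries $m$ complex symbols per channel use and achieves the optimal diversity-multiplexing tradeoff (DMT). The code has delay $mn$, has non-vanishing determinant, and is fast decodable. Optimal codes of this rate were previously known for $m=1$, $2$ and $n-1$. More generally, we determine the best DMT of lattice codes of every symbol rate up to $\min(n,m)$, and attain it with one explicit lattice. We then turn to square MIDO (multiple input double output) codes. We prove that a $4\times4$ iterated quaternion code with decoding complexity $O(|S|^{10})$ is optimal at all multiplexing gains $r\ge1$, as are two-layer cyclic algebra codes for every $n\ge 3$.
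\end{abstract}

\begin{IEEEkeywords}
Asymmetric MIMO, Cyclic Algebras, Diversity-Multiplexing Tradeoff, Fast Decodability, Iterated Codes, Space-Time Coding.
\end{IEEEkeywords}

\section{Introduction}

In a wireless downlink, the number $n$ of transmit antennas usually exceeds the number $m$ of receive antennas. A standard sphere decoder \cite{VB} can then resolve at most $m$ complex symbols per channel use, and a code carrying exactly $m$ is called \emph{full-rate}. Much work has been devoted to full-rate codes that combine a non-vanishing determinant (NVD) with fast decodability, especially in the MIDO case $m=2$ \cite{VHO,SR2}. Markin and Oggier \cite{MO} introduced an iterated construction of such codes for $n=2m$.

The main reason to ask for NVD is the theorem of Elia \emph{et al.} \cite{EKPKL}: for codes carrying $n$ symbols per channel use, NVD implies the optimal diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT}. This theorem does not cover full-rate asymmetric codes. An extension to them was proposed in \cite{SRdmt}, but counterexamples followed \cite{Ve,VL}.

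It is therefore natural to ask whether a full-rate code can be optimal at all. The answer is yes for $m=1$ \cite{TV}. Using antenna selection and rectangular codewords, Lu and Hollanti \cite{LH} obtained optimal codes for $m=2$ and $m=n-1$. To our knowledge, no optimal full-rate code has been published for $3\le m\le n-2$. This range contains all the channels of \cite{MO} from $6\times3$ onwards.

Less is known for square codewords. Vehkalahti and Luzzi \cite{VL} computed the DMT of codes from division algebras with center $\Q$, and it is suboptimal for $m\ge2$. Vehkalahti \cite{Ve} conjectured that for $1<m<n$ no square full-rate code is optimal at all multiplexing gains.

Individual segments of the optimal curve have been treated separately. Tavildar and Viswanath \cite{TV} did this for $m=2$ with schemes of D-BLAST type. Yona and Feder \cite{YF} reached every segment for all $n$ and $m$, and found the best DMT of infinite constellations of each dimension. Their lattices come from an averaging argument, and change with the signal-to-noise ratio (SNR) and with the segment. Our aim is a single explicit lattice for the whole curve.

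\subsection{System Model and Diversity-Multiplexing Tradeoff}

The channel is
\[
Y_{m\times T}=\sqrt{\rho}\,H_{m\times n}X_{n\times T}+V_{m\times T},
\]
where $\rho$ is the SNR, $T$ is the delay, and the entries of $H$ and $V$ are independent $\mathcal{CN}(0,1)$ variables. Only the receiver knows $H$. We put $n_0=\min(n,m)$. The Frobenius norm is $\|\cdot\|$, and $s_1(Z)\ge s_2(Z)\ge\cdots$ are the singular values of $Z$. We write $f\dotle g$ if $f\le\rho^{o(1)}g$ as $\rho\to\infty$, and $f\doteq g$ if this holds both ways. We write $f\ll g$ for $f=O(g)$. Constants may depend on the code and on an arbitrarily small $\epsilon>0$.

A \emph{code} is a lattice $\Lambda=\Z B_1\oplus\cdots\oplus\Z B_\kappa$, where the $B_j\in M_{n\times T}(\C)$ are linearly independent over $\R$. Its \emph{symbol rate} is $p=\kappa/(2T)$. At multiplexing gain $r\in[0,p]$ the codewords are
\[
X=\frac1q\sum_{j=1}^{\kappa}g_jB_j,\qquad g_j\in S=\{\pm1,\pm3,\ldots,\pm(q-1)\},
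\]
where $q=|S|$ is the least positive even integer with $q^\kappa\ge\rho^{rT}$. Thus $q^2\doteq\rho^{r/p}$, and the codewords have bounded energy. If $P_e$ is the average error probability of maximum likelihood (ML) decoding, the DMT of the code is
\[
d(r)=\liminf_{\rho\to\infty}\frac{-\log P_e}{\log\rho}.
\]
No coding scheme exceeds the polygon $d^*(r)$ with vertices $P_k=(k,(n-k)(m-k))$, $0\le k\le n_0$ \cite{ZT}. For $1\le k\le n_0$ put
\[
\delta_k=nm-k(k-1),\qquad t_k=n+m-2k+1,\qquad \pi_k=\delta_k/t_k .
\]
The line through $P_{k-1}$ and $P_k$ is $r\mapsto\delta_k-t_kr$. It vanishes at $\pi_k$, and $\pi_1<\cdots<\pi_{n_0}=n_0$.

\begin{defi}\label{def:dp}
For $0<p\le n_0$, let $k(p)$ be the largest $k\in\{1,\ldots,n_0-1\}$ with $\pi_k\le p$, or $0$ if there is none. We denote by $d_p$ the polygon on $[0,p]$ with vertices $P_0,\ldots,P_{k(p)},(p,0)$.
\end{defi}

Note that $k(p)<p$, and that $d_{n_0}=d^*$.

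All our upper bounds on $P_e$ start from the same reduction. Put $\omega=(\log\rho)^2$ and $\mu=\rho/(q^2\omega)$. Two distinct codewords differ by $2Z/q$, where $0\ne Z\in\Lambda$ and $\|Z\|\le Cq$ for a constant $C$. The decoder can confuse them only if $\rho\|HZ\|^2\le q^2\|V\|^2$. As $\Pr(\|V\|^2>\omega)$ decays faster than any power of $\rho$, it suffices to bound the probability of the event
\begin{equation}\label{eq:event}
\Ec:\qquad \mu\|HZ\|^2\le1\ \text{ for some } Z\in\Lambda \text{ with } 0<\|Z\|\le Cq .
\end{equation}

For fast decodability we follow \cite{MO}. Suppose that $\Gamma_1,\ldots,\Gamma_g$ are disjoint sets of indices, and that $B_jB_k^*+B_kB_j^*=0$ whenever $j$ and $k$ lie in different sets. The code is then \emph{conditionally $g$-group decodable}, with complexity $O(|S|^{\kappa-\sum_i|\Gamma_i|+\max_i|\Gamma_i|})$.

\subsection{Contribution and Organization}

Our results are the following.
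\begin{enumerate}
\item For all $n,m$ and every rational $p\in(0,n_0]$, the best DMT of a code of symbol rate $p$ is $d_p$. An explicit cyclic algebra code attains the whole curve (Theorem \ref{thm:main}).
\item In particular, every asymmetric channel has an explicit full-rate code with the optimal DMT $d^*$. It has delay $mn$, uses $m$ antennas at a time, has NVD and is fast decodable (Corollary \ref{cor:full}).
\item The square iterated MIDO code of Srinath and Rajan \cite{SR2} satisfies $d(r)=d^*(r)$ for $1\le r\le2$ (Theorem \ref{thm:iter}). So do two-layer cyclic algebra codes for every $n\ge3$ (Theorem \ref{thm:two}). On the $4\times2$ channel this gives $d(1)=3$, whereas the codes analyzed in \cite{VL} have $d(1)=2$.
\end{enumerate}

Section \ref{sec:general} contains the general construction and its analysis. Section \ref{sec:crit} gives a DMT criterion for square MIDO codes, which is verified for two constructions in Section \ref{sec:mido}. The $6\times3$ channel is worked out in Section \ref{sec:higher}.

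\section{A Rotating Code Construction}\label{sec:general}

We send the Galois conjugates of one algebra element through a window of consecutive antennas, which rotates once around the array. Multiblock division algebra codes come from \cite{YB,Lu}, and they were combined with antenna selection in \cite{LH}. The new step is to prove that rotating windows lose no diversity, for any $n$, $m$ and $p$.

\subsection{The General Code Construction}\label{sub:constr}

Let $p=a/b\le n_0$, with $a,b$ positive integers. Choose a prime $\ell\equiv1\pmod{2na}$. The subfield $K_0$ of $\Q(\zeta_\ell)$ of degree $na$ is totally real. Put $K=K_0(i)$, let $\tau$ generate the cyclic group $\mathrm{Gal}(K/\Q(i))$, put $\sigma=\tau^n$, and let $F$ be the fixed field of $\sigma$. Then $[K:F]=a$ and $[F:\Q(i)]=n$.

By Dirichlet's theorem there is a prime $\ell'\equiv1\pmod4$ which is a primitive root modulo $\ell$. Take $\gamma\in\Z[i]$ with $|\gamma|^2=\ell'$. The Frobenius element of $\gamma$ generates $\mathrm{Gal}(K/\Q(i))$, so $\gamma$ stays prime in $K$. Hence every norm from $K$ to $F$ has $\gamma$-adic valuation divisible by $a$, and none of $\gamma,\ldots,\gamma^{a-1}$ is a norm. By Wedderburn's criterion, used as in \cite{EKPKL}, the cyclic algebra
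\[
\Dc=(K/F,\sigma,\gamma)=K\oplus eK\oplus\cdots\oplus e^{a-1}K,\qquad e^a=\gamma,\quad xe=e\sigma(x)\ \ (x\in K),
\]
is a division algebra. It has the usual representation
\begin{equation}\label{eq:lambda}
\lambda\Big(\sum_{j=0}^{a-1} e^jx_j\Big)=
\begin{bmatrix}
x_0&\gamma\sigma(x_{a-1})&\cdots&\gamma\sigma^{a-1}(x_1)\\
x_1&\sigma(x_0)&\cdots&\gamma\sigma^{a-1}(x_2)\\
\vdots&\vdots&&\vdots\\
x_{a-1}&\sigma(x_{a-2})&\cdots&\sigma^{a-1}(x_0)
\end{bmatrix}.
\end{equation}
Let $\Oc$ be the set of elements with all $x_j\in\Oc_{K_0}[i]$. For $x\in\Oc$ and $0\le l<n$, put $Z_l=\tau^l(\lambda(x))$, where $\tau$ acts entrywise.

For $0\le j\le n$, let $J_{l,j}$ be the window $\{l+1,\ldots,l+j\}$ of antennas, with indices read modulo $n$. Let $E_{l,j}$ be the $n\times j$ matrix formed by the corresponding columns of $I_n$. Write $a=p_1+\cdots+p_b$ with each $p_h\in\{\lfloor p\rfloor,\lceil p\rceil\}$, and cut $Z_l$ into horizontal strips $Z_l^{(1)},\ldots,Z_l^{(b)}$ of $p_1,\ldots,p_b$ rows.

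\begin{defi}
For $x\in\Oc$, let $Z(x)$ be the matrix obtained by placing side by side the $n\times a$ matrices $E_{l,p_h}Z_l^{(h)}$, for $0\le l<n$ and $1\le h\le b$. The \emph{rotating code} is $\Lambda_p=\{Z(x):x\in\Oc\}$.
\end{defi}

When $p$ is an integer we take $b=1$, so that
\[
Z(x)=\big[\,E_{0,p}\,\lambda(x)\ \ \ E_{1,p}\,\tau(\lambda(x))\ \ \cdots\ \ E_{n-1,p}\,\tau^{n-1}(\lambda(x))\,\big].
\]

Up to factors $\gamma$, all $na$ conjugates over $\Q(i)$ of each $x_j$ occur among the entries of $Z(x)$. So $\Lambda_p$ is a lattice of rank $\kappa=2na^2$. Its delay is $T=nab$, and its symbol rate is $p$. If $x\ne0$, then $\det\lambda(x)$ is a nonzero integer of $F$. Its norm to $\Q(i)$ is a nonzero Gaussian integer, so
\begin{equation}\label{eq:prod}
\prod_{l=0}^{n-1}|\det Z_l|\ge1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $n,m\ge1$, and let $p\in(0,n_0]$ be rational. For all $r\in[0,p]$:
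\begin{enumerate}
\item every code of symbol rate $p$, whatever its delay, satisfies $d(r)\le d_p(r)$;
\item the rotating code $\Lambda_p$ satisfies $d(r)=d_p(r)$.
\end{enumerate}
\end{theorem}

\subsection{Averages over Windows}

Let $M$ be a positive definite $n\times n$ matrix, and let $M[J]$ be its principal submatrix indexed by $J$. Define
\[
\Phi_M(j)=\frac1n\sum_{l=0}^{n-1}\log\det M[J_{l,j}],\qquad j=0,\ldots,n,
\]
and extend $\Phi_M$ to $[0,n]$ by linear interpolation. Thus $\Phi_M(0)=0$ and $\Phi_M(n)=\log\det M$.

\begin{lemma}\label{lem:concave}
The function $\Phi_M$ is concave. It is nondecreasing if $M-I$ is positive semidefinite.
\end{lemma}
\begin{IEEEproof}
View $M$ as the Gram matrix of $n$ vectors. For $j\notin J$, the ratio $\det M[J\cup\{j\}]/\det M[J]$ is the squared distance from the $j$th vector to the span of those indexed by $J$. It cannot increase when $J$ grows. Hence, for $1\le j<n$,
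\[
\frac{\det M[J_{l,j+1}]}{\det M[J_{l,j}]}\le\frac{\det M[J_{l+1,j}]}{\det M[J_{l+1,j-1}]} .
\]
Taking logarithms and averaging over $l$ gives concavity. If $M-I$ is positive semidefinite, all these distances are at least $1$.
\end{IEEEproof}

Unless stated otherwise, we now take $M=I_n+\rho H^*H$ and write $\Phi=\Phi_M$. The next lemma is a form of the approximate universality of division algebra codes \cite{EKPKL,TV}.

\begin{lemma}\label{lem:universal}
For the code $\Lambda_p$, the event $\Ec$ implies
\[
\Phi(p)\le p\log\big(q^2(C^2+\omega)\big)=(r+o(1))\log\rho .
\]
\end{lemma}
\begin{IEEEproof}
Let $Z=Z(x)$ be as in (\ref{eq:event}), and put $\hat Z=\diag(Z_0,\ldots,Z_{n-1})$. Let $G$ be the block diagonal matrix with blocks $HE_{l,p_h}$, ordered like the strips. Then $\|\hat Z\|=\|Z\|\le Cq$ and $\rho\|G\hat Z\|^2=\rho\|HZ\|^2\le q^2\omega$. By (\ref{eq:prod}),
\[
\det(I+\rho G^*G)\le\det\big(\hat Z^*\hat Z+\rho\hat Z^*G^*G\hat Z\big)\le\big(q^2(C^2+\omega)\big)^{na}.
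\]
The logarithm of the left side is $n\sum_h\Phi(p_h)=nb\,\Phi(p)$.
\end{IEEEproof}

It remains to estimate the lower tail of $\Phi(p)$. The windows overlap around a closed cycle, so the terms of $\Phi(p)$ are dependent. We compare them with open chains of windows of varying length, which can be analyzed one antenna at a time. These chains, and the successive projections used to analyze them, are those of Yona and Feder \cite{YF}. Concavity then lets us replace all the lengths by their mean.

\begin{lemma}\label{lem:chain}
For $1\le k\le n_0$, we have $\E\exp(-t_k\Phi(\pi_k))\dotle\rho^{-\delta_k}$.
\end{lemma}
\begin{IEEEproof}
Consider the $t_k$ intervals
\[
I_\nu=\{\nu-m+1,\ldots,\nu\}\cap\{1,\ldots,n\},\qquad k\le\nu\le n+m-k .
\]
Setting $u=\nu-j+1$ identifies the pairs $(j,\nu)$ with $j\in I_\nu$ with the elements of
\[
\Omega=\{(j,u):1\le j\le n,\ 1\le u\le m,\ k\le j+u-1\le n+m-k\}.
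\]
This is an $n\times m$ grid with two corners of $k(k-1)/2$ points removed. So $\sum_\nu|I_\nu|=|\Omega|=\delta_k$.

Let $h_1,\ldots,h_n\in\C^m$ be the columns of $H$. Let $U_{j,u}$ be the span of the $h_{j'}$ with $\max(1,j+u-m)\le j'<j$. Its dimension is at most $m-u$. We can therefore choose successively orthonormal vectors $v_{j,1},\ldots,v_{j,m}$ with $v_{j,u}\perp U_{j,u}$, as measurable functions of $h_1,\ldots,h_{j-1}$. Put $z_{j,u}=v_{j,u}^*h_j$. Given $h_1,\ldots,h_{j-1}$, the variables $z_{j,1},\ldots,z_{j,m}$ are independent $\mathcal{CN}(0,1)$. Hence all $nm$ variables $z_{j,u}$ are independent $\mathcal{CN}(0,1)$.

The matrix $M$ is the Gram matrix of the vectors $(\sqrt\rho\,h_j,\mathbf{e}_j)\in\C^m\oplus\C^n$, where the $\mathbf{e}_j$ are the standard basis vectors. For $j\in I_\nu$, the squared distance from the $j$th vector to the span of its predecessors in $I_\nu$ is at least
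\[
1+\rho\,\mathrm{dist}(h_j,U_{j,u})^2\ge1+\rho|z_{j,u}|^2 .
\]
It follows that $\prod_\nu\det M[I_\nu]\ge\prod_{(j,u)\in\Omega}(1+\rho|z_{j,u}|^2)$. Also
\[
\E\frac1{1+\rho|z_{j,u}|^2}=\int_0^\infty\frac{\exp(-y)}{1+\rho y}\,dy\le\frac{1+\log(1+\rho)}{\rho}.
\]
Put $L_l=\sum_\nu\log\det M[I_\nu+l]$, where the shift is modulo $n$. We have shown that $\E\exp(-L_0)\dotle\rho^{-\delta_k}$, and all the $L_l$ have the same distribution. By Lemma \ref{lem:concave},
\[
\frac1n\sum_{l=0}^{n-1} L_l=\sum_\nu\Phi(|I_\nu|)\le t_k\Phi(\delta_k/t_k).
\]
By convexity of the exponential, $\exp(-t_k\Phi(\pi_k))\le\frac1n\sum_l\exp(-L_l)$. Taking expectations finishes the proof.
\end{IEEEproof}

\subsection{The Optimal Tradeoff}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
We first show that $d\ge d_p$ for $\Lambda_p$. Call a pair $(t,\delta)$ \emph{admissible} if $t>0$ and $\E\exp(-t\Phi(p))\dotle\rho^{-\delta}$. For such a pair, Lemma \ref{lem:universal} and Markov's inequality give $\Pr(\Ec)\dotle\rho^{tr-\delta}$, that is, $d(r)\ge\delta-tr$. So it suffices to find an admissible pair for each side of the polygon $d_p$. Let $k=k(p)$.

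\noindent\textbf{Case 1: $k=0$.}
Then $p\le\pi_1$, and concavity gives $\Phi(p)\ge(p/\pi_1)\Phi(\pi_1)$. By Lemma \ref{lem:chain}, the pair $(nm/p,nm)$ is admissible. Its line joins $P_0$ to $(p,0)$.

\noindent\textbf{Case 2: $k\ge1$.}
Then $\pi_k\le p\le\pi_{k+1}$. Since $\Phi$ is nondecreasing, Lemma \ref{lem:chain} shows that $(t_j,\delta_j)$ is admissible for $j\le k$. This accounts for all sides but the last. Choose $\eta\in[0,1]$ so that
\[
(t,\delta)=\eta\,(t_k,\delta_k)+(1-\eta)(t_{k+1},\delta_{k+1})
\]
satisfies $\delta=tp$. By concavity,
\[
t\,\Phi(p)\ge\eta\,t_k\Phi(\pi_k)+(1-\eta)\,t_{k+1}\Phi(\pi_{k+1}).
\]
By H\"older's inequality and Lemma \ref{lem:chain}, $(t,\delta)$ is admissible. Its line passes through $P_k$ and $(p,0)$.

We now prove the converse, for an arbitrary code of symbol rate $p$. Let $0\le\alpha_1\le\cdots\le\alpha_{n_0}\le1$. Put $w_j=\min(1,\max(0,p-j+1))$ and
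\[
r(\alpha)=\sum_jw_j(1-\alpha_j),\qquad c(\alpha)=\sum_j(n+m-2j+1)\alpha_j .
\]
By the Wishart estimate of \cite{ZT}, the event that $s_j(H)^2\le\rho^{-\alpha_j}$ for all $j$ has probability at least $\rho^{-c(\alpha)-o(1)}$. Assume that this event occurs.

As a real linear map, $X\mapsto HX$ has nonzero singular values $s_j(H)$, each with multiplicity $2T$. The singular values of its restriction to the span of the code are bounded termwise by the $\kappa=2pT$ largest of these. So the points $\sqrt\rho HX$ lie in an ellipsoid which is covered by $O(\rho^{Tr(\alpha)})$ unit cubes of dimension $\kappa$. Suppose $r(\alpha)<r$. For large $\rho$, at least half of the codewords can then be arranged in disjoint pairs whose images share a cube. The error probability given $H$ is thus at least a positive constant, and $d(r)\le c(\alpha)$.

The map $\alpha\mapsto(r(\alpha),c(\alpha))$ is affine. It sends $0$ to $(p,0)$. For $j<p$, it sends the vector with $j$ zeros followed by ones to $P_j$. Its image therefore contains the graph of $d_p$. Hence $d(r)\le d_p(r')$ for all $0\le r'<r$, and continuity settles the case $r>0$. For $r=0$, the event $\rho\|H\|^2\le1$ gives $d(0)\le nm$.
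\end{IEEEproof}

\begin{remark}
For $r>0$, the converse only uses that, for each $H$, the codewords have bounded energy and lie in a bounded number of real subspaces of dimension $2pT$. For integer $p$ it therefore covers every scheme with at most $p$ active antennas per channel use, even if the transmitter knows $H$. The curve $d_p$ is indeed the one found by Jiang and Varanasi \cite{JV} for antenna selection based on $H$. Theorem \ref{thm:main} shows that this tradeoff is attained without any feedback.
\end{remark}

\subsection{Determinants and Fast Decodability}

\begin{lemma}\label{lem:nvd}
Let $p$ be an integer. Then $\det(ZZ^*)\ge p^n$ for every nonzero $Z\in\Lambda_p$. Moreover, $\Lambda_p$ is conditionally $2$-group decodable, with complexity $O(|S|^{\kappa-T})$.
\end{lemma}
\begin{IEEEproof}
The matrix $ZZ^*=\sum_lE_{l,p}Z_lZ_l^*E_{l,p}^*$ is positive definite, because each $Z_l$ is invertible. Let $W$ be its inverse. The block diagonal matrix with blocks $Z_l^*E_{l,p}^*WE_{l,p}Z_l$ is positive definite, of size $np$, and has trace $\tr(WZZ^*)=n$. Its determinant is therefore at most $p^{-np}$. By (\ref{eq:prod}) and Lemma \ref{lem:concave}, this determinant is at least $\exp(n\Phi_W(p))\ge(\det W)^p$. This proves the first statement.

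Let $\beta_1,\ldots,\beta_T$ be a $\Z$-basis of $\Oc_{K_0}$, and use the basis of $\Oc$ formed by the elements $e^h\beta_j$ and $e^hi\beta_j$. The matrix $Z(\beta_j)Z(\beta_k)^*$ is real and diagonal, so it equals $Z(\beta_k)Z(\beta_j)^*$. Since $Z(i\beta_k)=iZ(\beta_k)$, we get
\[
Z(\beta_j)Z(i\beta_k)^*+Z(i\beta_k)Z(\beta_j)^*=0 .
\]
This gives two groups of $T$ symbols each.
\end{IEEEproof}

\begin{corollary}\label{cor:full}
For all $n>m$, the code $\Lambda_m$ is a full-rate code of delay $mn$ which achieves $d^*(r)$ for all $r\in[0,m]$. It has NVD, is fast decodable, and uses $m$ antennas in each channel use. The generator matrix seen by the sphere decoder is square and almost surely invertible.
\end{corollary}
\begin{IEEEproof}
Apply Theorem \ref{thm:main} and Lemma \ref{lem:nvd} with $p=m$. The last statement holds because every $HE_{l,m}$ is almost surely invertible.
\end{IEEEproof}

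\section{The Case of Square MIDO Codes}\label{sec:crit}

We now take $m=2$, $T=n\ge3$ and $\kappa=4n$. Here we replace Lemma \ref{lem:universal} by a count of the codewords with small determinant.

\begin{lemma}\label{lem:crit}
Let $\Lambda\subset M_{n\times n}(\C)$ have rank $4n$, with $|\det Z|\ge1$ for all nonzero $Z\in\Lambda$. Suppose there is a function $A:\Lambda\setminus\{0\}\to[1,\infty)$ such that
\begin{enumerate}
\item $A(Z)\ll s_1(Z)\cdots s_{n-2}(Z)\,s_{n-1}(Z)^2$;
\item for all $R,A_0,D_0\ge1$, the number of nonzero $Z\in\Lambda$ with $\|Z\|\le R$, $A(Z)\le A_0$ and $|\det Z|\le D_0$ is $O(R^\epsilon A_0^2D_0^2)$.
\end{enumerate}
Then, with two receive antennas,
\begin{equation}\label{eq:mido}
\begin{aligned}
d(r)&=d^*(r)=(n-1)(2-r)&&\text{for }1\le r\le2,\\
d(r)&\ge\max\{2n-\tfrac32nr,\ 2n-1-nr\}&&\text{for }0\le r\le1 .
\end{aligned}
\end{equation}
\end{lemma}
\begin{IEEEproof}
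We may assume $r<2$. Put $R=Cq$, so that $R^2\doteq\rho^{r/2}$ and $\mu\doteq\rho^{1-r/2}$. Sums over $Z$ run over the nonzero elements of $\Lambda$ with $\|Z\|\le R$. Write $A=A(Z)$, $D=|\det Z|$, $s_j=s_j(Z)$ and $\Pi=s_1\cdots s_{n-1}$. Condition 1) gives
\[
A\ll\Pi s_{n-1}\le\Pi^{n/(n-1)}\le R^n .
\]
Also $D\le R^n$. Splitting the ranges of $A$ and $D$ into dyadic intervals, we obtain from condition 2) that
\begin{equation}\label{eq:sum}
\sum_Z(AD)^{-2}\dotle1 .
\end{equation}

Put $\Delta=\prod_j(1+\mu s_j^2)$. Then $\E\exp(-\mu\|HZ\|^2)=\Delta^{-2}$, so $\Pr(\Ec)\ll\sum_Z\Delta^{-2}$. We have $\Delta\ge\mu^nD^2$ and $\Delta\ge\mu^{n-1}\Pi^2$. Therefore
\begin{align}
\Delta^{-2}&\le\mu^{-2n}D^{-4}\ll\mu^{-2n}R^{2n}(AD)^{-2},\nonumber\\
\Delta^{-2}&\le\mu^{1-2n}(\Pi D)^{-2}\ll\mu^{1-2n}R^{2}(AD)^{-2}.\label{eq:second}
\end{align}
Together with (\ref{eq:sum}), these give the two bounds in the second line of (\ref{eq:mido}).

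For $r\ge1$ we first remove the channels that are close to rank one:
\begin{equation}\label{eq:split}
\Pr(\Ec)\ll\Pr\big(\det HH^*<\mu^{-2}\big)+\mu^2\sum_Z\E\big[\det(HH^*)\exp(-\mu\|HZ\|^2)\big].
\end{equation}
The variable $\det HH^*$ is a product of independent gamma variables of shapes $n$ and $n-1$. It has finite negative moments of every order below $n-1$. So the first term is $\dotle\mu^{-2(n-1)}$.

To compute the expectation in (\ref{eq:split}), diagonalize $ZZ^*$ and expand $\det HH^*$ by the Cauchy--Binet formula. The result is
\[
2\Delta^{-2}\sum_{j<k}\frac1{(1+\mu s_j^2)(1+\mu s_k^2)}\ll\frac{\Delta^{-2}}{\mu s_{n-1}^2}\le\frac{\mu^{-2n}}{(\Pi s_{n-1}D)^2}\ll\frac{\mu^{-2n}}{(AD)^{2}},
\]
where we used the first inequality of (\ref{eq:second}) and then condition 1). By (\ref{eq:sum}), the second term of (\ref{eq:split}) is also $\dotle\mu^{-2(n-1)}$. Hence $d(r)\ge(n-1)(2-r)$, which equals $d^*(r)$ on $[1,2]$.
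\end{IEEEproof}

Both conditions pass to sublattices of finite index. They are thus unaffected when the entries of a code are restricted to an ideal for the purpose of shaping.

To verify condition 2) we use the standard \emph{divisor bound}. In a fixed number field, the number of algebraic integers with a prescribed norm and with all conjugates $O(R)$ is $O(R^\epsilon)$. Indeed, there are $O(R^\epsilon)$ ideals of that norm, and each has at most a power of $\log (2R)$ generators of that size, up to a constant factor.

\section{Examples of Square MIDO Codes}\label{sec:mido}

\subsection{An Iterated Quaternion Code}

In this subsection $F=\Q(\sqrt5)$, $K=F(i)$, and $\Nm$ is the norm from $F$ to $\Q$. The automorphism $\tau$ fixes $i$ and sends $\sqrt5$ to $-\sqrt5$. We identify the quaternion algebra $(-1,-1)_F$ with the algebra of Alamouti matrices
\[
\begin{bmatrix}x_0&-\bar x_1\\x_1&\bar x_0\end{bmatrix},\qquad x_0,x_1\in K .
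\]
The reduced norm $\Nrd$ and reduced trace $\Trd$ are the determinant and trace, and the quaternion conjugate of $x$ is $x^*$. Let $\Lc$ be the $\Oc_F$-span of $1,\mathbf{i},\mathbf{j},\mathbf{k}$. The iterated map of \cite{MO}, with the scalar $\theta=i$, gives the lattice of rank $16$
\begin{equation}\label{eq:iter}
\Lambda=\left\{Z=\begin{bmatrix}x&i\,\tau(y)\\y&\tau(x)\end{bmatrix}:\ x,y\in\Lc\right\}.
\end{equation}

This choice of algebra, automorphism and $\theta$ is due to Srinath and Rajan \cite{SR2}, who established NVD and fast decodability. The eight basis matrices with $y=0$ form four mutually orthogonal pairs, one for each of $1,\mathbf{i},\mathbf{j},\mathbf{k}$. So the decoding complexity is $O(|S|^{10})$.

\begin{theorem}\label{thm:iter}
On the $4\times2$ channel, the code (\ref{eq:iter}) satisfies $d(r)=d^*(r)=6-3r$ for $1\le r\le2$, and $d(r)\ge\max\{8-6r,\,7-4r\}$ for $0\le r\le1$.
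\end{theorem}

For $w\in\Lc$, define the rational integers $\Nc(w)=\Nm(\Nrd w)$ and $\Tc(w)=\Trd(w\,\tau(w))$. Note that $\Nc(w)\ge1$ for $w\ne0$. We will apply Lemma \ref{lem:crit} with $A(Z)=\Nc(x)+\Nc(y)$.

\begin{claim}\label{cl:det}
We have $\det Z=\Nc(x)-\Nc(y)-i\,\Tc(yx^*)$. If $Z\ne0$, then $\det Z\ne0$ and $s_1(Z)s_2(Z)s_3(Z)^2\ge A(Z)/2$.
\end{claim}
\begin{IEEEproof}
The statements on $\det Z$ are clear for $x=0$. Otherwise put $z=yx^{-1}$ and $\xi=z\,\tau(z)$. Taking a Schur complement,
\[
\det Z=\Nc(x)\det(I-i\xi)=\Nc(x)\,(1-\Nrd\xi-i\Trd\xi).
\]
This is the stated formula, since $z=yx^*/\Nrd x$. If it vanishes, then $\xi$ has eigenvalues $i$ and $-i$. The $\tau$-semilinear map $v\mapsto z\,\tau(v)$ on $K^2$ has square $\xi$, so it preserves the eigenline $Kv_0$ for the eigenvalue $i$. Writing $z\,\tau(v_0)=cv_0$, we get $c\,\tau(c)=i$. This is impossible, because $i$ is not a norm from $K$ to $\Q(i)$ \cite{BRV}.

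Write $|x|=\sqrt{\Nrd x}$. Multiply $Z$ on both sides by block diagonal matrices with blocks in $SU(2)$, so that $x$, $y$ and $\tau(x)$ become nonnegative scalars. Then conjugate all four blocks by one element of $SU(2)$, so that the remaining block becomes diagonal. This shows that, for some angle $\phi$, the singular values of $Z$ are those of the two matrices
\[
Z_\pm=\begin{bmatrix}|x|&i\exp(\pm i\phi)\,|\tau(y)|\\|y|&|\tau(x)|\end{bmatrix}.
\]
We have $|\det Z_\pm|^2=A(Z)\pm2\sqrt{\Nc(x)\Nc(y)}\sin\phi$. So one of the two determinants has modulus at least $\sqrt{A(Z)}$. Both matrices have the same Frobenius norm $L$. Hence $s_1(Z),s_2(Z)\ge L/\sqrt2$ and $s_3(Z)\ge\sqrt{A(Z)}/L$.
\end{IEEEproof}

To count codewords, we pass to the product $w=yx^*$. The ring $\Oc_F$ is principal, and the \emph{content} of $w$ is a greatest common divisor of its four coordinates.

\begin{claim}\label{cl:factor}
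Let $w\in\Lc$ be nonzero, with content $c$, and let $\alpha\in\Oc_F$. The number of pairs $x,y\in\Lc$ with $yx^*=w$ and $\Nrd x=\alpha$ is $O(\Nc(w)^\epsilon\,|\Nm(c)|)$.
\end{claim}
\begin{IEEEproof}
Fix a maximal order $\Mc\supset\Lc$ and a positive integer $h$ with $h\Mc\subset\Lc$. The pair is determined by $x$. The algebra is totally definite, so $\Mc$ has finitely many units of reduced norm $1$. It thus suffices to count the left ideals $\Mc x^*$. These contain $w$ and have reduced norm $(\alpha)$, and they are determined by their completions.

At a prime $\pp$ which ramifies in the algebra or does not divide $\Nrd w$, there is at most one possible completion. At any other prime, $\Mc_\pp\cong M_{2\times2}(\Oc_{F,\pp})$. The possible completions correspond to the sublattices of $\Oc_{F,\pp}^2$ of a given index which contain the row lattice of $w$. Let $\varpi$ be a uniformizer. In a suitable basis, this row lattice is spanned by $(\varpi^{s},0)$ and $(0,\varpi^{s'})$, with $s\le s'$.

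A sublattice has a basis $(\varpi^j,\beta)$, $(0,\varpi^{j'})$, with $\beta$ taken modulo $\varpi^{j'}$. The index determines $j'$ from $j$. Containment forces $j\le s$ and $\varpi^{s-j}\beta\equiv0\pmod{\varpi^{j'}}$. This leaves at most $\sum_{j\le s}\Nm(\pp)^{s-j}\le2\Nm(\pp)^s$ choices.

Finally, $w\in\pp^s\Mc_\pp$, so the product of the ideals $\pp^s$ divides $hc$. The factors $2$, one for each prime dividing $\Nrd w$, contribute $O(\Nc(w)^\epsilon)$.
\end{IEEEproof}

We also need a classical bound of Venkov and Pall, in the form given in \cite[Proposition 3.4]{ELMV}. Let $g_1X^2+g_2XY+g_3Y^2$ be a nondegenerate integral form, and let $f^2$ be the largest square dividing $\gcd(g_1,g_2,g_3)$. Then the number of pairs $\uv,\vv\in\Z^3$ for which $|X\uv+Y\vv|^2$ equals this form is
\begin{equation}\label{eq:venkov}
O\big(f\cdot\max(|g_1|,|g_2|,|g_3|)^\epsilon\big).
\end{equation}

\begin{claim}\label{cl:gram}
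Let $\nu\in\Oc_F$ be totally positive, and let $t\in\Z$. The number of $w\in\Lc$ with $\Nrd w=\nu$ and $\Tc(w)=t$ is $O(\Nm(\nu)^{1/2+\epsilon})$.
\end{claim}
\begin{IEEEproof}
Put $W=\Nm(\nu)^{1/4}$. Multiplying $w$ by a unit of $\Oc_F$ of norm $1$ does not change $\Tc(w)$. We may therefore assume that both conjugates of $\nu$ are $O(W^2)$. Write $2w=u+\sqrt5\,v$, where $u=(u_0,\uv)$ and $v=(v_0,\vv)$ lie in $\Z\oplus\Z^3$. All coordinates are $O(W)$, and
\[
4\nu=|u|^2+5|v|^2+2\sqrt5\,u\cdot v,\qquad 2t=u_0^2-|\uv|^2-5v_0^2+5|\vv|^2 .
\]
So $\nu$ and $t$ determine the three integers
\[
c_1=u_0^2+5|\vv|^2,\qquad c_2=|\uv|^2+5v_0^2,\qquad c_3=u_0v_0+\uv\cdot\vv,
\]
and $c_1+c_2>0$. Each choice of $(u_0,v_0)$ then determines the Gram matrix of $\uv,\vv$.

This Gram matrix is singular exactly when
\[
c_2u_0^2-10c_3u_0v_0+5c_1v_0^2=c_1c_2-5c_3^2 .
\]
This nontrivial equation has $O(W)$ solutions in our range. For each of them, $\uv$ and $\vv$ are proportional, so a nonzero one determines the other. A sphere of radius $O(W)$ centered at the origin contains $O(W^{1+\epsilon})$ points of $\Z^3$: fix one coordinate and use the divisor bound in $\Z[i]$. So the singular case contributes $O(W^{2+\epsilon})$.

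In the nonsingular case we apply (\ref{eq:venkov}). Since $f^2$ divides $|\uv|^2$ and $|\vv|^2$, we have $f=O(W)$ and
\[
u_0^2\equiv c_1,\qquad(5v_0)^2\equiv5c_2\pmod{f^2}.
\]
Two integers whose squares agree modulo $f^2$ agree up to sign modulo each prime power dividing $f$. Hence $u_0$ and $5v_0$ each lie in $O(W^\epsilon)$ classes modulo $f$. A given value of $f$ thus arises from $O(W^{2+2\epsilon}/f^2)$ pairs $(u_0,v_0)$. The nonsingular case contributes
\[
\ll\sum_{f\ll W}fW^{\epsilon}\cdot\frac{W^{2+2\epsilon}}{f^2}\ll W^{2+4\epsilon}.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:iter}]
By Claim \ref{cl:det}, only condition 2) of Lemma \ref{lem:crit} remains. Fix integers $A_1,A_2\ge0$, not both zero, and $t$. We show that the number of $Z$ with
\[
\|Z\|\le R,\qquad\Nc(x)=A_1,\qquad\Nc(y)=A_2,\qquad\Tc(yx^*)=t
\]
is $O(R^\epsilon(A_1+A_2))$. We may assume $A_1,A_2\le R^4$. By the divisor bound there are $O(R^\epsilon)$ choices for $\alpha=\Nrd x$ and $\beta=\Nrd y$, so we fix these too.

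If $A_2=0$, then $y=0$ and $xx^*=\alpha$. Claim \ref{cl:factor} with $w=\alpha$ gives $O(R^\epsilon A_1)$ choices of $x$. The case $A_1=0$ is symmetric.

Otherwise write $yx^*=cw'$, where $c$ is the content. The ideal $(c)$ divides $\alpha\beta$, so there are $O(R^\epsilon)$ choices for it, and we fix one generator of each. Then $\Nrd w'=\alpha\beta/c^2$ and $\Tc(w')=t/\Nm(c)$. By Claim \ref{cl:gram} there are $O(R^\epsilon\sqrt{A_1A_2}/|\Nm(c)|)$ choices of $w'$. By Claim \ref{cl:factor}, each comes from $O(R^\epsilon|\Nm(c)|)$ pairs $(x,y)$. Multiplying, and renaming $\epsilon$, gives the stated bound.

By Claim \ref{cl:det}, the conditions $A(Z)\le A_0$ and $|\det Z|\le D_0$ force $A_1\le A_0$, $|A_1-A_2|\le D_0$ and $|t|\le D_0$. There are $O(A_0D_0^2)$ such triples, and each accounts for $O(R^\epsilon A_0)$ matrices. This is condition 2).
\end{IEEEproof}

\begin{remark}
If $i$ is replaced in (\ref{eq:iter}) by a real $\theta$, the codewords are matrices over Hamilton's quaternions. Such codes have $d(1)\le2$ by \cite{VL}, even when they have NVD. So the parameter $\theta$ of the iterated construction affects the diversity at positive multiplexing gain, and not only the coding gain.
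\end{remark}

\subsection{Two-Layer Cyclic Algebra Codes}

Let $(K/\Q(i),\sigma,\gamma)$ be a cyclic division algebra of degree $n\ge3$, with $\gamma\in\Z[i]$. The recipe of Section \ref{sub:constr} produces one for every $n$. Keeping two of the $n$ layers in (\ref{eq:lambda}) gives the lattice of rank $4n$
\begin{equation}\label{eq:two}
\Lambda=\{\lambda(x_0+ex_1):x_0,x_1\in\Oc_K\}.
\end{equation}
Punctured codes of this kind are among those considered in \cite{SRdmt}.

\begin{theorem}\label{thm:two}
On the $n\times2$ channel, the code (\ref{eq:two}) satisfies (\ref{eq:mido}). In particular, it is optimal for $1\le r\le2$.
\end{theorem}
\begin{IEEEproof}
Let $\Nm$ now be the norm from $K$ to $\Q(i)$. For nonzero $Z=\lambda(x_0+ex_1)$,
\[
\det Z=\Nm(x_0)+(-1)^{n-1}\gamma\Nm(x_1)
\]
is a nonzero Gaussian integer. We apply Lemma \ref{lem:crit} with $A(Z)=\max(|\Nm(x_0)|,|\Nm(x_1)|)$.

For condition 2), there are $O(A_0^2)$ choices of $\Nm(x_1)$ and $O(D_0^2)$ choices of $\det Z$. These determine $\Nm(x_0)$, and the divisor bound leaves $O(R^\epsilon)$ pairs $(x_0,x_1)$.

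For condition 1), regard the $2n$ positions of the two layers as edges joining rows to columns. They form a single cycle. Deleting a row and a column leaves a forest, which has at most one perfect matching. So every cofactor of $Z$ is zero or, up to sign, a single product of entries.

Let $Z'$ be obtained from $Z$ by setting to zero one entry of the layer with the smaller norm. Then $|\det Z'|\ge A(Z)$. Each cofactor is either unchanged or becomes zero, so
\[
\|\adj Z'\|\le\|\adj Z\|\le\sqrt n\,s_1(Z)\cdots s_{n-1}(Z).
\]
Since $Z-Z'$ has rank at most one, Weyl's inequality gives
\[
s_{n-1}(Z)\ge s_n(Z')\ge\frac{|\det Z'|}{\|\adj Z'\|}\ge\frac{A(Z)}{\sqrt n\,s_1(Z)\cdots s_{n-1}(Z)} .
\]
\end{IEEEproof}

\section{A Higher Dimensional Example}\label{sec:higher}

Consider the channel with $n=6$ and $m=3$, which was also studied in \cite{MO}. For $p=3$ we take $\ell=37$ and $K=\Q(i,\zeta_{37}+\zeta_{37}^{-1})$. Since $5$ is a primitive root modulo $37$, we may take $\tau:\zeta_{37}\mapsto\zeta_{37}^5$, $\sigma=\tau^6$ and $\gamma=2+i$.

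The six $3\times3$ matrices $\tau^l(\lambda(x))$ are sent in turn on the antennas
\[
\{1,2,3\},\quad\{2,3,4\},\quad\{3,4,5\},\quad\{4,5,6\},\quad\{5,6,1\},\quad\{6,1,2\}.
\]
The code carries $54$ QAM symbols in $18$ channel uses. By Corollary \ref{cor:full}, its DMT is the optimal polygon through $(0,18)$, $(1,10)$, $(2,4)$ and $(3,0)$.

On this channel $\pi_1=9/4$ and $\pi_2=8/3$. By Theorem \ref{thm:main}, the least symbol rate that allows optimality for all $r\le1$ is $9/4$. For all $r\le2$ it is $8/3$.

\section{Conclusion and Future Work}

We determined the best DMT of lattice codes of each symbol rate up to $\min(n,m)$, and attained it by rotating the conjugates of a cyclic algebra code around the antenna array. In particular, limiting the symbol rate to the number of receive antennas costs nothing in DMT, on any asymmetric channel. For square MIDO codes, we proved optimality at multiplexing gains $r\ge1$, including for a fast decodable iterated code.

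We do not claim that the delay $mn$ of the rotating code is minimal, and shorter explicit codes would reduce the dimension of the decoding problem. For the square codes of Section \ref{sec:mido} we obtained only lower bounds on $d(r)$ when $r<1$, so our results neither prove nor contradict the conjecture of \cite{Ve}. It would also be valuable to extend Lemma \ref{lem:crit}, and the counting behind it, to square codes with three or more receive antennas.

\end{document}
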